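\documentclass[amsmath,amsfonts,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Stability of bright solitons in systems with strong light-matter coupling:
exact reduction and rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the stability of bright solitons in a waveguide where a linear photonic
mode is strongly coupled to nonlinear excitons. From numerical evidence, Yulin and Zezyulin
conjectured that an oscillatory instability is born exactly at the center of the gap, where two
edges of the continuous spectrum coincide. We disprove this conjecture. At the center of the
gap the four-component stability problem reduces exactly to a self-adjoint Dirac operator with a
hyperbolic-secant potential. The soliton is linearly stable, has exactly one internal mode, and
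has no edge resonance. Solitons of every velocity are spectrally stable in an interval of
frequencies extending to both sides of the center. We also prove spectral stability of
small-amplitude solitons, absence of purely exponential instabilities in the lower half of the
gap, and their presence beyond a threshold previously found by an asymptotic method. Stability
of bright and dark-gray solitons is shown to be independent of their velocity.
\end{abstract}

\maketitle

\section{Introduction}

Gap solitons are localized nonlinear waves whose frequency lies between two branches of the
linear dispersion relation. Their shapes are often known in closed form, but their stability is
hard to establish, because the energy is unbounded from above and from below and the usual
variational arguments fail. Gap solitons can also suffer from oscillatory instabilities, which
slope criteria do not detect. In Bragg gratings these were found by Barashenkov, Pelinovsky, and
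Zemlyanaya, who traced them to a resonance between an internal mode and radiation \cite{BPZ}.

Stability has been proved for solitons of the integrable massive Thirring model \cite{PS,CPS}. For
the nonintegrable Soler and Gross--Neveu models there are proofs of spectral stability at small
amplitude \cite{BC,BCLM} and restrictions on unstable eigenvalues at finite amplitude
\cite{ARSV}. Most of what is known about large-amplitude solitons of nonintegrable models comes
from numerical studies, see \cite{JKC} for a recent one.

Here we consider gap solitons in a waveguide with strong coupling between photons and
excitons. The photonic field $A$ and the excitonic field $\psi$ obey \cite{Walker,YZ}
\begin{equation}
\label{eq:main}
i(\partial_tA+\partial_xA)=-\kappa\psi,\qquad i\partial_t\psi=-\kappa A+g|\psi|^2\psi ,
\end{equation}
with $\kappa,g>0$. Bright solitons of this system were found and observed by Walker
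\textit{et al.} \cite{Walker}. In the notation of Yulin and Zezyulin \cite{YZ}, their velocity and
their frequency in the moving frame are
\begin{equation}
v_s=\sin^2\alpha,\qquad \delta_s=-\kappa\sin(2\alpha)\sin\theta,\qquad
0<\alpha<\pi/2,\quad |\theta|<\pi/2 .
\end{equation}
The amplitude vanishes at the lower edge of the gap, $\theta\to\pi/2$, and $\theta=0$ is the center
of the gap.

The computations of \cite{YZ} indicate stability for $\theta>0$ and oscillatory instability for
$\theta<0$. Since two edges of the continuous spectrum coincide at $\theta=0$, it was conjectured
there that a quartet of complex eigenvalues bifurcates from these edges at this point. A
multiple-scale analysis in the same work predicts a further, purely exponential instability for
$\theta<\theta_\star\approx-1.189$. A later study of transverse perturbations \cite{YZ2} takes
the one-dimensional stability results from \cite{YZ}. We are not aware of a published proof of
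stability for any soliton of system (\ref{eq:main}).

In this paper we prove the following statements. A soliton is called spectrally stable if the
linearized problem has no spectrum with positive real part.
\begin{enumerate}
\item[(i)] The unstable eigenvalues in the moving frame are $\kappa\sin(2\alpha)\lambda$, where
$\lambda$ depends on $\theta$ only. The same holds for the dark-gray solitons of \cite{YZ} on a
modulationally stable background.
\item[(ii)] At $\theta=0$ the spectrum, in terms of $\lambda$, consists of the zero eigenvalue of
algebraic multiplicity four, one pair of simple eigenvalues $\pm i\Lambda_1$ with $0<\Lambda_1<1$,
and the rays $\pm i[1,\infty)$. There are no embedded eigenvalues and no nonzero bounded
solutions at the edges $\pm i$.
\item[(iii)] There is $\theta_0>0$ such that all bright solitons with $|\theta|<\theta_0$ are
spectrally stable.
\item[(iv)] For $\theta\geq0$, any unstable eigenvalue must satisfy $|\IM\lambda|>\sin\theta$.
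All bright solitons with $\theta$ sufficiently close to $\pi/2$ are spectrally stable.
\item[(v)] For every $\theta<\theta_\star$ there is a real positive eigenvalue.
\end{enumerate}
The main results are (ii) and (iii). They establish stability of solitons that are close neither
to the small-amplitude limit nor to a known integrable case, and they show that the conjectured
bifurcation does not occur. We do not prove stability for the intermediate positive values of
$\theta$, and we do not compute $\theta_0$.

Section~\ref{sec:lin} formulates the stability problem and establishes its general properties.
Section~\ref{sec:center} treats the center of the gap, and Sec.~\ref{sec:away} the other
frequencies. The results are discussed in Sec.~\ref{sec:concl}.

\section{Linear stability problem}
\label{sec:lin}

\subsection{Rest frame}

Let $\zeta=x-v_st$ and
\begin{equation}
\label{eq:boost}
X=\frac{2\kappa\zeta}{\sin2\alpha},\quad T=\kappa t\sin2\alpha+X\cos2\alpha,\quad
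\psi=\sqrt{\frac{\kappa\tan\alpha}{g}}\,v,\quad A=\tan\alpha\sqrt{\frac{\kappa\tan\alpha}{g}}\,u .
\end{equation}
These are Lorentz variables of the kind used for Bragg solitons \cite{BPZ}, combined with a
rescaling. We have $\partial_t+\partial_x=\kappa\cot\alpha\,(\partial_T+\partial_X)$ and
$\partial_t=\kappa\tan\alpha\,(\partial_T-\partial_X)$, so all parameters disappear
from (\ref{eq:main}):
\begin{equation}
\label{eq:rest}
i(u_T+u_X)+v=0,\qquad i(v_T-v_X)+u=|v|^2v .
\end{equation}
The bright soliton becomes $u=\rho e^{i\varphi/2-i\omega T}$, $v=\rho e^{3i\varphi/2-i\omega T}$,
where
\begin{equation}
\omega=-\sin\theta,\qquad \rho^2=4f,\qquad
f=\frac{\cos^2\theta}{\cosh(2X\cos\theta)+\sin\theta},\qquad \varphi=2\int_0^Xf\,dX' .
\end{equation}
We write $S=\sin\varphi$ and $C=\cos\varphi$, and denote $d/dX$ by a prime or by $\partial$. The
profile satisfies
\begin{equation}
\label{eq:id}
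f=\omega+C,\qquad \rho'=-S\rho,\qquad f'=-2Sf,\qquad S'=2Cf .
\end{equation}
The phase $\varphi$ increases from $-\Phi$ to $\Phi$, where $\Phi=\pi/2-\theta=\int f\,dX$.

We add perturbations $e^{3i\varphi/2-i\omega T}(b_1+ib_2)$ and
$e^{3i\varphi/2-i\omega T}(p_1+ip_2)$ to $u$ and $v$, linearize, and separate real and imaginary
parts. For solutions proportional to $e^{\lambda T}$, with $b_j$ and $p_j$ now complex, this gives
\begin{equation}
\label{eq:lin}
\begin{aligned}
(\lambda+\partial)b_1&=(3f-\omega)b_2-p_2, &\qquad (\lambda-\partial)p_1&=(f-\omega)p_2-b_2,\\
(\lambda+\partial)b_2&=-(3f-\omega)b_1+p_1, & (\lambda-\partial)p_2&=-(9f-\omega)p_1+b_1 .
\end{aligned}
\end{equation}
The corresponding operator in $L^2$ is a relatively compact perturbation of a skew-adjoint one,
so its spectrum off the imaginary axis consists of eigenvalues. The coefficients are real, and
(\ref{eq:lin}) is unchanged if $X,\lambda,b_2,p_2$ all change sign. Hence the spectrum is symmetric
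about both axes.

We use a standard fact about linear systems whose coefficient matrix converges exponentially at
infinity \cite{KP}. If the limiting matrix has no imaginary eigenvalues, then the real parts of its
eigenvalues give the growth and decay rates of solutions, and the subspace of decaying solutions
depends continuously on parameters.

\subsection{Independence of the velocity}

By (\ref{eq:boost}), a mode $e^{\lambda T}Y(X)$ equals $e^{\lambda\kappa t\sin2\alpha}e^{c\lambda X}Y(X)$
with $c=\cos2\alpha\in(-1,1)$. To prove (i), we must show that for $\RE\lambda>0$ the factor
$e^{c\lambda X}$ does not affect localization. The argument also covers the dark-gray solitons of
\cite{YZ}, whose explicit profiles become independent of $\alpha$ in the variables
(\ref{eq:boost}).

In both cases the linearized system at either infinity has the form $Y'=(\lambda\Sigma+M)Y$, where
$\Sigma=\operatorname{diag}(-1,-1,1,1)$ and $M$ is constant. Suppose that the background is
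modulationally stable for one value of $c$, as the zero background is for $c=0$. This means that
$\lambda(\Sigma+c)+M$ has no imaginary eigenvalues when $\RE\lambda>0$. Its eigenvalues lie within
$\|M\|$ of $(c\pm1)\lambda$. Two of them lie in each half-plane for large real $\lambda$, and hence
for all $\RE\lambda>0$.

Let $\nu(\lambda)>0$ be the smaller real part of the two eigenvalues in the right half-plane. This
function is continuous, and away from isolated branch points it is locally the minimum of two
harmonic functions. It is therefore superharmonic. The difference $\nu-(1+c)\RE\lambda$ is bounded
below and has nonnegative lower limits on the imaginary axis, so it is nonnegative by the
Phragm\'en--Lindel\"of principle. The other two eigenvalues are treated in the same way.

Thus two eigenvalues of $\lambda\Sigma+M$ have real parts at least $\RE\lambda$, and two have real
parts at most $-\RE\lambda$. No shift by $\lambda\cos2\alpha$ changes these signs, which proves (i).
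In particular, the weak instability of dark-gray solitons reported in \cite{YZ} only near $v_s=1/2$
cannot be confined to such a window of velocities in the continuous problem on the line.

\subsection{Removal of the zero modes}
\label{sec:darboux}

The phase and translation modes can be removed by a transformation of Darboux type. This idea is
known for the linearized nonlinear Schr\"odinger equation \cite{CGNT,Martel}. Put
$a_1=Cb_1-Sb_2$, $a_2=Sb_1+Cb_2$, and
\[
z_1=a_1+p_1,\qquad z_2=a_1-p_1,\qquad z_3=a_2-p_2,\qquad z_4=a_2+p_2 .
\]
With the help of (\ref{eq:id}), system (\ref{eq:lin}) becomes
\begin{equation}
\label{eq:z}
\begin{aligned}
\lambda z_1+(\partial-S)z_2&=0, &\qquad \lambda z_2+(\partial+S)z_1&=2Cz_3,\\
\lambda z_4+(\partial-S)z_3&=4f(z_2-z_1), & \lambda z_3+(\partial+S)z_4&=4fz_1-(2C+4f)z_2 .
\end{aligned}
\end{equation}
Now define
\begin{equation}
\label{eq:darboux}
Z_1=\lambda z_1-2Sz_2,\quad Z_2=\lambda z_2,\quad Z_3=\lambda z_3-2fz_2,\quad
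Z_4=\lambda z_4+2fz_1-2Sz_3 .
\end{equation}
These functions satisfy
\begin{equation}
\label{eq:Z}
\begin{aligned}
\lambda Z_1+(\partial+S)Z_2&=0, &\qquad \lambda Z_2+(\partial-S)Z_1&=2CZ_3,\\
\lambda Z_4+(\partial+S)Z_3&=4fZ_2, & \lambda Z_3+(\partial-S)Z_4&=4fZ_1-(2C+8f)Z_2 .
\end{aligned}
\end{equation}
Indeed, when the derivatives are eliminated by (\ref{eq:id}) and (\ref{eq:z}), the left-hand sides
in the first row become $0$ and $2\lambda Cz_3-4fCz_2$. Those in the second row become
$4\lambda fz_2$ and $4\lambda fz_1-\lambda(2C+8f)z_2-8fSz_2$. The map (\ref{eq:darboux}) has bounded
coefficients and determinant $\lambda^4$. Hence (\ref{eq:lin}) and (\ref{eq:Z}) have the same nonzero
eigenvalues.

At $\lambda=0$ system (\ref{eq:Z}) is triangular, and its limiting matrices have the double
eigenvalues $\pm\cos\theta$. Its general solution is $Z_2=c_2\rho$, $Z_3=(c_3+2c_2\varphi)\rho$,
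$Z_1=P/\rho$, $Z_4=Q/\rho$, where $c_{2,3}$ are constants and
\begin{equation}
\frac{dP}{d\varphi}=4(c_3+2c_2\varphi)\cos\varphi,\qquad
\frac{dQ}{d\varphi}=2P-4c_2(5\cos\varphi+4\omega).
\end{equation}
A solution decays as $X\to\pm\infty$ if and only if $P=Q=0$ at $\varphi=\pm\Phi$. For solutions
decaying at $-\infty$ we find $P(\Phi)=8c_3\sin\Phi$. If $c_3=0$, integration by parts and the
relation $\omega=-\cos\Phi$ give
\[
Q(\Phi)=-16c_2\int_{-\Phi}^{\Phi}\varphi^2\cos\varphi\,d\varphi-c_2(40\sin\Phi-32\Phi\cos\Phi)
=-8c_2\Delta(\theta),
\]
where
\begin{equation}
\label{eq:Delta}
\Delta(\theta)=(4\Phi^2-3)\sin\Phi+4\Phi\cos\Phi .
\end{equation}
The numbers $c_2,c_3,P(\Phi),Q(\Phi)$ are coordinates on the space of solutions and depend
continuously on $\theta$. Therefore the determinant formed from bases of the solutions decaying at
$-\infty$ and at $+\infty$ equals $\Delta(\theta)$ times a continuous nonvanishing factor. The equation
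$\Delta=0$ is the threshold condition obtained asymptotically in \cite{YZ}.

Since $\Delta(0)=\pi^2-3\neq0$, continuity of the decaying subspaces of (\ref{eq:Z}) yields
$\varepsilon>0$ such that
\begin{equation}
\label{eq:small}
\text{there are no eigenvalues with } 0<|\lambda|<\varepsilon\text{ when }|\theta|<\varepsilon .
\end{equation}

\subsection{Absence of large unstable eigenvalues}

Write $\lambda=-i\Lambda$, so that instability means $\IM\Lambda>0$. Let $b_\pm=b_1\pm ib_2$,
$p_\pm=p_1\pm ip_2$, $y_\pm=(b_\pm,p_\pm)$, $y=(y_+,y_-)$, and $\Omega_\pm=\omega\pm\Lambda$. In terms
of the Pauli matrices, (\ref{eq:lin}) reads
\begin{equation}
\label{eq:y}
(\Omega_\pm\pm i\sigma_3\partial+\sigma_1)y_\pm=f(By)_\pm,\qquad (By)_\pm=(3b_\pm,\ 5p_\pm+4p_\mp).
\end{equation}
An unstable eigenfunction satisfies $y_\pm=G_\pm*[f(By)_\pm]$, where $*$ denotes convolution and
\begin{equation}
\label{eq:G}
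G_\pm(X)=-\frac{\Omega_\pm-\sigma_1\pm i\mu_\pm\sigma_3\operatorname{sgn}X}{2\mu_\pm}\,e^{-\mu_\pm|X|},
\qquad \mu_\pm=\sqrt{1-(\Lambda\pm\omega)^2},\quad \RE\mu_\pm>0 .
\end{equation}
For large $|\Lambda|$ we have $\mu_\pm=-i(\Lambda\pm\omega)+O(|\Lambda|^{-1})$. Hence, uniformly in
$X$ and $\theta$,
\[
G_\pm=\mp\tfrac i2(1+\sigma_3\operatorname{sgn}X)e^{-\mu_\pm|X|}+O(|\Lambda|^{-1}).
\]
The matrix $B$ does not mix $b=(b_+,b_-)$ with $p=(p_+,p_-)$, so
\[
|b(X)|\leq3\int_{-\infty}^Xf|b|\,dX'+\frac{\mathrm{const}}{|\Lambda|}\|y\|_\infty,\qquad
|p(X)|\leq9\int_X^{\infty}f|p|\,dX'+\frac{\mathrm{const}}{|\Lambda|}\|y\|_\infty .
\]
Since $\int f\,dX<\pi$, Gronwall's inequality gives
$\|y\|_\infty\leq\mathrm{const}\,|\Lambda|^{-1}\|y\|_\infty$. Thus there is a constant $R$,
independent of $\theta$, such that
\begin{equation}
\label{eq:large}
|\lambda|<R\quad\text{for every unstable eigenvalue.}
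\end{equation}

\section{Bright solitons near the center of the gap}
\label{sec:center}

\subsection{Exact reduction}

Let $\theta=0$, so that $\omega=0$ and $f=C=\sech2X$. The coefficients of $f$ in the photonic and
excitonic parts of (\ref{eq:lin}) have equal products, $3\cdot3=1\cdot9$. This suggests the variables
\begin{equation}
\xi=\begin{pmatrix}b_1+\sqrt3\,p_1\\ b_2-p_2/\sqrt3\end{pmatrix},\qquad
\eta=\begin{pmatrix}b_2+p_2/\sqrt3\\ \sqrt3\,p_1-b_1\end{pmatrix}.
\end{equation}
Taking the corresponding combinations of Eqs.~(\ref{eq:lin}), we obtain
\[
\begin{aligned}
\lambda\xi_1&=\eta_2'+(3f-\sqrt3)\eta_1, &\qquad \lambda\eta_1&=-\xi_2'-(3f-1/\sqrt3)\xi_1,\\
\lambda\xi_2&=-\eta_1'+(3f+1/\sqrt3)\eta_2, & \lambda\eta_2&=\xi_1'-(3f+\sqrt3)\xi_2 .
\end{aligned}
\]
With $m=2/\sqrt3$ and $s=1/\sqrt3$, this is
\begin{equation}
\label{eq:red}
\lambda\xi=(H-s)\eta,\qquad \lambda\eta=-(H+s)\xi,\qquad
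H=\begin{pmatrix}3f-m&\partial\\-\partial&3f+m\end{pmatrix}.
\end{equation}
Both equations contain the same self-adjoint Dirac operator $H$. By the spectral theorem, the
stability spectrum is given by
\begin{equation}
\label{eq:map}
\lambda^2=s^2-E^2,
\end{equation}
where $E$ runs over the spectrum of $H$. In particular $\lambda^2$ is real. The essential spectrum
of $H$ is $|E|\geq m$, which gives the rays $\pm i[1,\infty)$.

The reduction also applies to solutions that are not localized. If $(\xi,\eta)$ solves
(\ref{eq:red}) and $E^2=s^2-\lambda^2$, then
\begin{equation}
\label{eq:w}
w^\pm=\lambda\xi+(s\pm E)\eta\qquad\text{satisfy}\qquad Hw^\pm=\pm Ew^\pm .
\end{equation}
These two functions determine $\xi$ and $\eta$ whenever $\lambda E\neq0$.

The Dirac equation with a hyperbolic-secant potential was studied by Hartmann and Portnoi
\cite{HP}, who showed that it is quasi-exactly solvable. We need the complete count of its bound
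states for our parameters, and derive it directly.

\subsection{Bound states and edges of the continuous spectrum}
\label{sec:count}

In components, $Hw=Ew$ reads
\begin{equation}
\label{eq:dirac}
w_1'=(3f+m-E)w_2,\qquad w_2'=(E+m-3f)w_1 .
\end{equation}
Let $E=-m\cos\beta$ with $0\leq\beta\leq\pi$. Up to a factor, there is one solution bounded at
$-\infty$. It behaves as $e^{mX\sin\beta}[(\cos\frac\beta2,\sin\frac\beta2)+O(e^{2X})]$ and depends
continuously on $\beta$. Its Pr\"ufer angle, defined by $w=|w|(\cos\chi,-\sin\chi)$, obeys
\begin{equation}
\label{eq:prufer}
\chi'=3f+m(\cos\beta-\cos2\chi),\qquad \chi(-\infty)=-\beta/2 .
\end{equation}
The right-hand side and the initial value both decrease with $\beta$. Hence
$\chi_0(\beta)=\chi|_{X=0}$ is continuous and strictly decreasing.

System (\ref{eq:dirac}) has the symmetry $w(X)\mapsto\sigma_3w(-X)$. Our solution is bounded on the
whole line exactly when it is proportional to its mirror image, that is, when $\chi_0(\beta)$ is a
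multiple of $\pi/2$. This gives a simple eigenvalue if $0<\beta<\pi$, and an edge resonance if
$\beta=0$ or $\pi$.

Two eigenfunctions are explicit, as one checks using (\ref{eq:id}):
\begin{equation}
\label{eq:explicit}
w=\rho\,(C+1/\sqrt3,\,-S)\quad\text{for }E=s,\qquad
w=\rho\,(-S,\,1/\sqrt3-C)\quad\text{for }E=-s .
\end{equation}
In both cases $w_1>0$ for $X<0$, so $|\chi|<\pi/2$ there. The values at $X=0$ then give
\begin{equation}
\label{eq:two}
\chi_0(2\pi/3)=0,\qquad \chi_0(\pi/3)=\pi/2 .
\end{equation}
Thus $\pm s$ are consecutive eigenvalues, and $H$ has no spectrum between them. By (\ref{eq:map}),
the soliton with $\theta=0$ is spectrally stable.

Next we examine the edges. For $\beta=\pi$ we have $w_1'=3fw_2$ and $w\to(0,1)$, so $\chi>-\pi/2$
for large negative $X$. The angle cannot return to $-\pi/2$, where $\chi'=3f>0$. Therefore
\begin{equation}
\label{eq:edge1}
-\pi/2<\chi_0(\pi)<0 .
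\end{equation}
For $\beta=0$ we claim that
\begin{equation}
\label{eq:edge2}
\pi<\chi_0(0)<3\pi/2 .
\end{equation}
On $X\leq0$ use the variable $\tau=\varphi+\pi/2\in(0,\pi/2]$. Then $f=\sin\tau$, and
(\ref{eq:prufer}) becomes
\begin{equation}
\frac{d\chi}{d\tau}=\frac32+\frac{m\sin^2\chi}{\sin\tau},\qquad \chi=O(\tau)\ \text{ as }\tau\to0 .
\end{equation}
If $\sin\tau$ is replaced by a constant $a$, the passage of $\chi$ between consecutive multiples of
$\pi/2$ takes a $\tau$-interval of length
\[
\ell(a)=\int_0^{\pi/2}\frac{d\chi}{3/2+(m/a)\sin^2\chi}=\frac{\pi/2}{\sqrt{9/4+\sqrt3/a}} .
\]

For the lower bound, note that $\sin\tau\leq1/\sqrt2$ on $(0,\pi/4]$ and
$\ell(1/\sqrt2)<0.73<\pi/4$. So $\chi$ reaches $\pi/2$ before $\tau=0.73$. Since $\ell(1)<0.79$, it
reaches $\pi$ before $\tau=1.52<\pi/2$.

For the upper bound, note that $3/2+m/\sin\tau<2/\tau$ on $(0,\pi/8]$. There $q=\tan\chi$ satisfies
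$dq/d\tau\leq3/2+2q^2/\tau$ as long as it is finite. The corresponding equality is solved by
\[
\bar q=-\frac\tau2\,\frac{d}{d\tau}\ln J_0(2\sqrt{3\tau}).
\]
This function is finite on $(0,\pi/8]$, because $2\sqrt{3\pi/8}<2.2$ and the first zero of the
Bessel function $J_0$ exceeds $2.4$. The difference $\bar q-q$ vanishes at $\tau=0$ and satisfies
$d(\bar q-q)/d\tau\geq2\tau^{-1}(\bar q+q)(\bar q-q)$, with a coefficient bounded near zero. Hence
$q\leq\bar q$, and $\chi<\pi/2$ at $\tau=\pi/8$. The subsequent passage from $\pi/2$ to $3\pi/2$
needs a length of at least $2\ell(\sin\frac\pi8)>1.2$, whereas only $3\pi/8<1.18$ is available. This
proves (\ref{eq:edge2}).

By (\ref{eq:two})--(\ref{eq:edge2}), $H$ has no edge resonances and has exactly three eigenvalues in
its gap: $s$, $-s$, and one value $E_1\in(-m,-s)$.

Finally, let $E$ be real with $|E|>m$, and let $k^2=E^2-m^2$. Suppose that a solution of
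(\ref{eq:dirac}) behaves as $e^{ik|X|}[d^\pm+o(1)]$ for $X\to\pm\infty$, with constant vectors
$d^\pm$. The current $\IM(w_1^*w_2)$ is independent of $X$, and its limits are
$\pm k|d_1^\pm|^2/(m-E)$. Thus $d^\pm=0$. Since (\ref{eq:dirac}) has a basis of solutions asymptotic
to plane waves, $w=0$. So there are neither embedded eigenvalues nor purely outgoing or incoming
solutions.

Together with (\ref{eq:map}) and (\ref{eq:w}), this proves (ii). Each of the eigenvalues $E=\pm s$
gives a Jordan block of size two at $\lambda=0$. The eigenvalue $E_1$ gives the internal mode,
$\Lambda_1=(E_1^2-s^2)^{1/2}$. It is algebraically simple because $-E_1$ is not in the spectrum
of $H$.

The linear evolution is also explicit. On the orthogonal complement of the two states
(\ref{eq:explicit}), the operator $N=(H^2-s^2)^{1/2}$ is strictly positive. The entries of the
propagator are $\cos NT$ and $\pm(H\mp s)N^{-1}\sin NT$, which are bounded uniformly in $T$. Apart
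from the drift of phase and position, every square-integrable linear perturbation stays bounded in
the rest frame.

Stability at the center is not specific to the cubic nonlinearity. Replace $|v|^2v$ in
(\ref{eq:rest}) by $|v|^{n-1}v$ with any $n>1$. At $\omega=0$ the soliton has
$f=C=\sech[(n-1)X]$, $\varphi'=(n-1)f$, and $\rho^{n-1}=(n+1)f$, and the phases of $u$ and $v$ are
$\varphi/(n-1)$ and $n\varphi/(n-1)$. The numbers $3$ and $9$ in (\ref{eq:lin}) become $n$ and $n^2$.
Equations (\ref{eq:red}) and (\ref{eq:explicit}) then hold with $3$ replaced by $n$ and
$m\pm s=n^{\pm1/2}$. The two explicit states again have $\chi_0=0$ and $\pi/2$, so this soliton is
spectrally stable for every power.

\subsection{Stability on both sides of the center}

To prove (iii), we must exclude bifurcations from the whole continuous spectrum, including its
edges. As in the theory of edge bifurcations \cite{KS}, we follow Jost solutions up to the imaginary
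axis. Suppose that (iii) is false. Then there are $\theta_j\to0$ and eigenvalues
$\lambda_j=-i\Lambda_j$ with $\RE\lambda_j>0$. By (\ref{eq:large}) we may assume that
$\lambda_j\to\lambda_\infty$. The branch of $\sqrt{1-\Lambda^2}$ used in (\ref{eq:G}) extends
continuously to $\IM\Lambda\geq0$. Hence $\mu_+$ and $\mu_-$ have a common limit $\mu$, with
$\mu^2=1+\lambda_\infty^2$ and $\RE\mu\geq0$.

Write (\ref{eq:y}) as $y'=(M_0+fM_1)y$ with matrices independent of $X$. Let $e_\pm$ be the vector
whose block $y_\pm$ equals $(1,-\Omega_\pm\pm i\mu_\pm)$ and whose other block vanishes. Then
$M_0e_\pm=-\mu_\pm e_\pm$, and $e_+$ and $e_-$ remain independent even if $\mu=0$. The solutions
decaying at $+\infty$ are spanned by $e^{-\mu_\pm X}F_\pm(X)$, where
\begin{equation}
F_\pm(X)=e_\pm-\int_X^\infty e^{(M_0+\mu_\pm)(X-X')}f(X')M_1F_\pm(X')\,dX' .
\end{equation}
The two diagonal blocks of $M_0$ have squares $\mu_\pm^2$. It follows that
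\[
\|e^{-(M_0+\mu_\pm)r}\|\leq\mathrm{const}\,(1+r)e^{|\mu_+-\mu_-|r},\qquad r\geq0 .
\]
For large $j$ we have $|\mu_+-\mu_-|<1/2$ and $f\leq\mathrm{const}\,e^{-|X|}$. The Volterra series
therefore converge on $X\geq0$ uniformly in $j$, and their sums converge to the corresponding
functions at $\theta=0$, $\lambda=\lambda_\infty$. The same construction works on $X\leq0$.

For each $j$, the determinant of the four Jost solutions at $X=0$ vanishes, so it also vanishes in
the limit. Each of the two limiting pairs is linearly independent. Hence at $\theta=0$,
$\lambda=\lambda_\infty$ there is a nonzero solution for which $e^{\mu|X|}y(X)$ has finite limits at
both infinities.

If $\RE\mu=0$, then (\ref{eq:w}) produces either an edge resonance of $H$ or a purely outgoing or
incoming solution. Both were excluded in Sec.~\ref{sec:count}. Thus $\RE\mu>0$, and
$\lambda_\infty$ is one of the eigenvalues $0,\pm i\Lambda_1$. The value $0$ is excluded by
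(\ref{eq:small}).

The eigenvalues $\pm i\Lambda_1$ are isolated and algebraically simple. The operator of
(\ref{eq:lin}) differs from its value at $\theta=0$ by a bounded operator whose norm tends to zero.
A small disk about $\pm i\Lambda_1$ therefore contains exactly one eigenvalue for small $\theta$
\cite{Kato}. By the symmetry $\lambda\mapsto-\lambda^*$, this eigenvalue is imaginary. This
contradicts $\RE\lambda_j>0$ and proves (iii).

\section{Bright solitons away from the center of the gap}
\label{sec:away}

\subsection{Lower half of the gap}

Let $\theta\geq0$ and let $\lambda$ be an eigenvalue with $\RE\lambda>0$. Eliminating $Z_1$ and $Z_4$
from (\ref{eq:Z}) gives
\begin{equation}
(h+\lambda^2)Z_2=2\lambda CZ_3,\qquad
(h+\lambda^2)Z_3=-2\lambda(C+4f)Z_2-4[(fZ_2)'+fZ_2'],
\end{equation}
where $h=-(\partial-S)(\partial+S)$ is self-adjoint. Multiply the first equation by $Z_3^*$ and the
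second by $Z_2^*$, integrate, and subtract the real parts. The terms with $h$ cancel, and the
skew-symmetric last term does not contribute. Dividing by $2\RE\lambda$, we obtain
\begin{equation}
\int\left[C|Z_3|^2+(C+4f)|Z_2|^2\right]dX=-2\IM\lambda\ \IM\int Z_3^*Z_2\,dX
\leq|\IM\lambda|\int\left(|Z_2|^2+|Z_3|^2\right)dX .
\end{equation}
Here $C=f+\sin\theta>\sin\theta$, and $Z_2$ and $Z_3$ cannot both vanish identically. Hence
$|\IM\lambda|>\sin\theta$, which is the first part of (iv). In particular, no soliton with
$\theta\geq0$ has a real unstable eigenvalue.

Now let $\sin\theta\geq3/4$. By symmetry we may take $\RE\Lambda>\sin\theta$, so that
$\RE\Omega_+>0$ and $\RE\Omega_-<-3/2$. Then $|\Omega_+-1|\leq|\mu_+|$ and
$|\mu_-|^2\geq\frac59|\Omega_-|^2$. Formula (\ref{eq:G}) gives
\[
G_+=-\frac{1-\sigma_1}{2}\,\frac{e^{-\mu_+|X|}}{\mu_+}+O(1),\qquad G_-=O(1),
\]
uniformly in $X$, $\Lambda$, and $\theta$. The matrix $B$ is positive definite, and the unit vector
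$e=(1,-1,0,0)/\sqrt2$ satisfies $e^\dagger Be=4$. So $\Pi=B^{1/2}ee^\dagger B^{1/2}/4$ is an
orthogonal projector. For $\tilde y=(fB)^{1/2}y$, the integral form of (\ref{eq:y}) becomes
\begin{equation}
\label{eq:BS}
(1+\Pi K)\tilde y=\mathcal R\tilde y,\qquad K=V^{1/2}(-\partial^2+\mu_+^2)^{-1}V^{1/2},\qquad V=8f .
\end{equation}
The Hilbert--Schmidt norm of $\mathcal R$ is at most $\mathrm{const}\int f\,dX=\mathrm{const}\,\Phi$.

It remains to bound the operator
\[
(1+K)^{-1}=1-V^{1/2}(-\partial^2+V+\mu_+^2)^{-1}V^{1/2}.
\]
Rescaling $X$ by $\cos\theta$ preserves its norm. It replaces $V$ by $8/(\cosh2X+\sin\theta)$ and
$\mu_+$ by $\tilde\mu=\mu_+/\cos\theta$. We allow all $\sin\theta\in[3/4,1]$ and
$\RE\tilde\mu\geq0$. The Jost solutions of this Schr\"odinger operator are bounded by
$\mathrm{const}\,(1+|X|)e^{\mp X\RE\tilde\mu}$. Their Wronskian $W$ is continuous in the parameters,
equals $2\tilde\mu+O(1)$ for large $\tilde\mu$, and satisfies $|W|\geq2|\tilde\mu|$ for imaginary
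$\tilde\mu$ \cite{DT}.

The potential is positive, so there are no bound states and $W\neq0$ for $\RE\tilde\mu>0$. At
$\tilde\mu=0$, the solution tending to $1$ at $+\infty$ is strictly convex and thus unbounded at
$-\infty$, so again $W\neq0$. Consequently $|W|$ has a positive lower bound. The Green function is
then bounded by $\mathrm{const}\,(1+|X|)(1+|X'|)$, and $(1+K)^{-1}$ is bounded uniformly.

Equation (\ref{eq:BS}) now gives $\|\tilde y\|\leq\mathrm{const}\,\Phi\|\tilde y\|$, which is
impossible for small $\Phi=\pi/2-\theta$. This completes the proof of (iv).

\subsection{Exponential instability}

For $\theta\leq0$ we have $\Phi\in[\pi/2,\pi)$, and (\ref{eq:Delta}) gives
\[
\frac{\Delta}{4\Phi\sin\Phi}=\Phi-\frac{3}{4\Phi}+\cot\Phi .
\]
This function is concave, is positive at $\Phi=\pi/2$, and tends to $-\infty$ as $\Phi\to\pi$. So
$\Delta$ has one negative root, which is the value $\theta_\star$ of \cite{YZ}, and $\Delta<0$ for
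$\theta<\theta_\star$.

We apply the sign argument for the Evans function \cite{PW}. Fix $\theta_1<\theta_\star$. On the
rectangle $0\leq\lambda\leq R$, $\theta_1\leq\theta\leq0$, choose continuous real bases of the
solutions of (\ref{eq:Z}) decaying at $-\infty$ and at $+\infty$. Let $D(\lambda,\theta)$ be their
determinant at $X=0$.

On the side $\theta=0$ the function $D$ has no zeros, by (ii) and because $\Delta(0)\neq0$. On the
side $\lambda=R$ it has no zeros by (\ref{eq:large}). Thus $D(R,\theta_1)$ has the sign of $D(0,0)$.
By Sec.~\ref{sec:darboux}, $D(0,\theta_1)$ has the opposite sign. Hence $D(\lambda,\theta_1)=0$ for some
$\lambda\in(0,R)$, which proves (v).

\section{Conclusion}
\label{sec:concl}

We have reduced the stability problem for the light-matter soliton at the center of the gap to a
single self-adjoint Dirac operator. This operator has three bound states and no edge resonances. Two
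of the bound states correspond to the symmetries, and the third is an internal mode. The coincidence
of the edges of the continuous spectrum therefore produces no bifurcation, and spectrally stable
solitons exist at positive frequencies $\delta_s$ for every velocity $0<v_s<1$. We have also proved
stability near the lower edge of the gap and instability for all $\theta<\theta_\star$.

These results are compatible with the unstable quartet computed in \cite{YZ} at $\theta=-0.05$.
Taken together with that computation, they place the onset of instability between $-0.05$ and
$-\theta_0$. We expect that it occurs when the internal mode approaches the advancing edge of the
continuum, as in Bragg gratings \cite{BPZ}, but we have not proved this. The exact position of the
threshold, the absence of oscillatory instabilities throughout the lower half of the gap, and
nonlinear stability remain open.

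\end{document}
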